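\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\title{Counting extensions of mutually orthogonal Latin squares by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-MOLS} of order $n$ consists of $k$ Latin squares of order $n$, any two of which display all $n^2$ pairs of symbols when superimposed. Using entropy and a random ordering of the cells, Boyadzhiyska, Das and Szab\'o showed that every $k$-MOLS has at most $\exp\big(n^2\int_0^1\log(1+(n-1)t^{k+2})\dif t\big)$ extensions to a $(k+1)$-MOLS.

We prove the same bound, and its generalisation to gerechte designs, without entropy or probability. We give each list colouring of a graph an explicit weight and show, by a half-page induction on the number of vertices, that the weights sum to at most one. The extensions of a $k$-MOLS are colourings of equal weight, and the bound is the reciprocal of that weight.
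\end{abstract}

\section{Introduction}\label{sec:intro}

One way to count systems of orthogonal Latin squares is to build them square by square, bounding the number of choices at each step. Boyadzhiyska, Das and Szab\'o~\cite{BDS} found such a bound that holds however many squares have already been chosen. The purpose of this paper is to give a simpler proof of their theorem. We start with the definitions and the earlier work.

\subsection{Background and related work}\label{sec:background}

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the natural logarithm.

\begin{definition}\label{def:mols}
A \emph{Latin square of order $n$} is a map $L\colon[n]^2\to[n]$ that is a bijection on each row and on each column. Latin squares $L$ and $L'$ are \emph{orthogonal} if $v\mapsto(L(v),L'(v))$ is a bijection from $[n]^2$ to itself. A \emph{$k$-MOLS} is a sequence $(L_1,\dots,L_k)$ of Latin squares in which every two are orthogonal, and an \emph{extension} of it is a Latin square orthogonal to each of $L_1,\dots,L_k$.
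\end{definition}

There are $((1+o(1))n/e^2)^{n^2}$ Latin squares of order $n$, where the upper bound comes from Br\'egman's inequality for permanents~\cite{Bregman}; see~\cite[Chapter 17]{vLW}. Donovan and Grannell~\cite{DG} bounded the number of extensions of a single square by way of its transversals, for which Taranenko~\cite{Taranenko} later obtained a sharp estimate. When the number of squares is fixed, an upper bound of Luria~\cite{Luria} and a lower bound of Keevash~\cite{Keevash} combine to give the following result, which we quote only for context.

\begin{theorem}[Luria, 2017, and Keevash, 2018]\label{thm:LK}
If $k$ is fixed and $n\to\infty$, then there are
\[ \left((1+o(1))\,n^k e^{1-\binom{k+2}{2}}\right)^{n^2} \]
$k$-MOLS of order $n$.
\end{theorem}

The main theorem of~\cite{BDS} allows $k$ to depend on $n$.

\begin{theorem}[Boyadzhiyska, Das and Szab\'o, 2020]\label{thm:main}
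Let $0\le k\le n-2$. Every $k$-MOLS of order $n$ has at most
\[ \exp\left(n^2\int_0^1\log\left(1+(n-1)t^{k+2}\right)\dif t\right) \]
extensions.
\end{theorem}

For fixed $k$ this is $((1+o(1))n/e^{k+2})^{n^2}$, which is tight by Theorem~\ref{thm:LK}. The upper bounds in~\cite{BDS} on the number of $k$-MOLS for growing $k$ are all obtained from Theorem~\ref{thm:main} by estimating the integral.

The proof in~\cite{BDS} uses the randomised chain rule for entropy, introduced by Radhakrishnan~\cite{Rad} and developed by Linial and Luria~\cite{LLsts,LLperm}. One samples a random extension, reveals its entries at independent random times, and bounds each conditional entropy in terms of the symbols still available. The integral arises after conditioning on the time of a cell and applying Jensen's inequality. Concise recent versions of this method are given by Dai, Divoux and Kelly~\cite[Section 3]{DDK} and by Samotij~\cite[Section 2]{Samotij}. There is also a closely related method without entropy, which estimates the probability that a random greedy algorithm returns a given solution. It appears in work on satisfiability and constraint satisfaction by Paturi, Pudl\'ak and Zane~\cite{PPZ}, Feder and Motwani~\cite{FM} and Scheder~\cite{Scheder}, and it requires the same analysis of a random ordering.

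\subsection{Results}\label{sec:results}

We replace Theorem~\ref{thm:main} with a statement that can be proved directly by induction. It concerns arbitrary graphs.

\begin{definition}\label{def:weight}
Let $G$ be a finite simple graph with vertex set $V$, in which each vertex $v$ has a finite \emph{list} $\Lambda_v$ of colours. A \emph{colouring} is a vector $x\in\prod_{v\in V}\Lambda_v$ with $x_u\ne x_v$ for every edge $uv$. Given a colouring $x$, let $b(v,y)$ be the number of neighbours of $v$ that have colour $y$. The \emph{polynomial of $x$ at $v$} and the \emph{weight} of $x$ are
\[ P_v(t)=\sum_{y\in\Lambda_v}t^{b(v,y)} \qquad\text{and}\qquad w(x)=\exp\left(-\sum_{v\in V}\int_0^1\log P_v(t)\dif t\right). \]
\end{definition}

\begin{theorem}\label{thm:weights}
For every graph and every choice of lists, the weights of the colourings sum to at most $1$.
\end{theorem}

In the graph associated with a $k$-MOLS, every extension has the polynomial $1+(n-1)t^{k+2}$ at every vertex, so Theorem~\ref{thm:main} follows at once. The more general bound of~\cite{BDS} for gerechte designs, Theorem~\ref{thm:gerechte} below, follows in the same way.

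The idea behind Theorem~\ref{thm:weights} is that deleting vertices differentiates the polynomials. If we delete a vertex and remove its colour from the lists of its neighbours, then a term $t^b$ of $P_v$ disappears for exactly $b$ choices of the deleted vertex. The total loss is therefore $tP_v'(t)$. Apart from this count, the proof uses only the product rule, the inequality $\log z\le z-1$, and the inequality of arithmetic and geometric means. No ordering of the vertices has to be chosen or analysed.

The plan of deleting each vertex in turn and multiplying the resulting bounds comes from Schrijver's proof~\cite{Schrijver} of Br\'egman's inequality. Using induction and a differential identity in place of the analysis of a greedy process is in the spirit of Shearer~\cite{Shearer}. Theorem~\ref{thm:weights} itself can also be obtained by the random greedy method above, and an entropic analogue for hypergraph matchings is proved in~\cite[Section 3]{DDK}. Our contribution is the direct inductive proof, which we have not found in the literature.

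\subsection{Organization}

Section~\ref{sec:tools} describes gerechte designs and records the basic properties of the weights. The proofs are in Section~\ref{sec:proofs}, and they do not depend on any of the results quoted above. Section~\ref{sec:conclusion} contains some closing remarks.

\section{Designs and tools}\label{sec:tools}

We first set up the language for the general form of Theorem~\ref{thm:main}, and then take a closer look at Definition~\ref{def:weight}.

\subsection{Gerechte designs and nearly orthogonal arrays}\label{sec:arrays}

Suppose that the cells of the $n\times n$ grid are divided into $n$ regions of size $n$. A \emph{gerechte design} is a Latin square that is also a bijection on each region; Sudoku squares are the best-known example. Following~\cite{BDS}, we encode systems of such designs as arrays. Call two vectors $a,a'\in[n]^{n^2}$ \emph{orthogonal} if $\ell\mapsto(a_\ell,a'_\ell)$ is a bijection from $[n^2]$ to $[n]^2$.

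\begin{definition}\label{def:noa}
Let $d\ge3$. An $n^2\times d$ array $A$ with entries in $[n]$ is a \emph{nearly orthogonal array}, or an $NOA(n,d)$, if
\begin{itemize}
\item[(a)] its first two columns list the pairs in $[n]^2$ in lexicographic order,
\item[(b)] its third column contains $n$ copies of each symbol, and
\item[(c)] each further column is orthogonal to every other column.
\end{itemize}
An \emph{extension} of $A$ is a vector orthogonal to all $d$ columns, so that appending it gives an $NOA(n,d+1)$.
\end{definition}

Each row of the array describes a cell of the grid. The first three entries give its row, column and region, and the others give its symbols in $d-3$ mutually orthogonal gerechte designs. The only pairs of columns that can fail to be orthogonal are $\{1,3\}$ and $\{2,3\}$.

\subsection{Weights of colourings}\label{sec:weights}

No neighbour of $v$ has the colour $x_v$, so this colour contributes the constant term $1$ to $P_v$. Hence
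\begin{equation}\label{eq:basic}
P_v(t)\ge1\quad\text{for all } t\in[0,1],\qquad\text{and}\qquad P_v(1)=|\Lambda_v|.
\end{equation}
In particular, $\log P_v$ is smooth on $[0,1]$, and the weights are well defined and positive.

As $t$ runs from $0$ to $1$, the value $P_v(t)$ grows from the number of colours in $\Lambda_v$ unused by the neighbours of $v$ to the size of the whole list. Its geometric mean $\exp(\int_0^1\log P_v\dif t)$ can be viewed as an effective number of choices at $v$, and $1/w(x)$ is the product of these numbers. For instance, if $G$ has no edges, then every colouring has weight $\prod_v|\Lambda_v|^{-1}$, and Theorem~\ref{thm:weights} holds with equality.

\section{Proofs of the results}\label{sec:proofs}

We first deduce the bounds on extensions from Theorem~\ref{thm:weights}, and then prove that theorem.

\subsection{Bounding the number of extensions}

Here is the general form of Theorem~\ref{thm:main}.

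\begin{theorem}[Boyadzhiyska, Das and Szab\'o, 2020]\label{thm:gerechte}
Let $A$ be an $NOA(n,d)$, where $n\ge1$ and $d\ge3$. For $\ell\in[n^2]$, let $r_\ell$ count the other rows of $A$ that agree with row $\ell$ in columns $1$ and $3$, and let $c_\ell$ count those that agree with it in columns $2$ and $3$. Then $A$ has at most
\[ \exp\left(\sum_{\ell=1}^{n^2}\int_0^1\log\left(1+(r_\ell+c_\ell)t^{d-1}+(n-1-r_\ell-c_\ell)t^d\right)\dif t\right) \]
extensions.
\end{theorem}

Theorem~\ref{thm:main} is the case in which $d=k+3$ and the third column repeats the first, but it is just as quick to prove it directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a \emph{line} we mean a row, a column, or the set of cells in which one of the $k$ squares takes a given symbol. Each cell lies on $k+2$ lines, and by Definition~\ref{def:mols} no two of these share another cell. Form a graph on the $n^2$ cells by joining those on a common line, and give every cell the list $[n]$.

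An extension $x$ uses each symbol exactly once on each line. It is therefore a colouring, and $b(v,y)=k+2$ for every cell $v$ and symbol $y\ne x_v$. Thus $P_v(t)=1+(n-1)t^{k+2}$ for all $v$. The weight of every extension is then the reciprocal of the claimed bound, and Theorem~\ref{thm:weights} completes the proof.
\end{proof}

In the general case we must allow for a region meeting a row or column in several cells.

\begin{proof}[Proof of Theorem~\ref{thm:gerechte}]
Form a graph on $[n^2]$ by joining two rows of $A$ if they agree in some column, and give every vertex the list $[n]$. Fix an extension $x$ and a vertex $\ell$, and for $i\in[d]$ let
\[ B_i=\{s\ne\ell: A(s,i)=A(\ell,i)\}. \]
As $x$ is orthogonal to column $i$, it maps $B_i$ bijectively onto $[n]\setminus\{x_\ell\}$. Since this holds for all $\ell$ and $i$, the vector $x$ is a colouring.

If columns $i$ and $j$ are orthogonal, then $B_i\cap B_j=\emptyset$. Hence the neighbourhood of $\ell$ is the disjoint union of the $d-1$ sets $B_i$ with $i\ne3$ and the set $B_3\setminus(B_1\cup B_2)$, which has $n-1-r_\ell-c_\ell$ elements. The elements of this last set have distinct colours, each of which appears $d$ times in the neighbourhood. The remaining $r_\ell+c_\ell$ colours other than $x_\ell$ appear $d-1$ times. Therefore
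\[ P_\ell(t)=1+(r_\ell+c_\ell)t^{d-1}+(n-1-r_\ell-c_\ell)t^d. \]
Once again, the weight of every extension is the reciprocal of the claimed bound, and we apply Theorem~\ref{thm:weights}.
\end{proof}

\subsection{Summing the weights}

It remains to carry out the induction.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
We use induction on $m=|V|$. If $m=0$, there is one colouring, and it has weight $1$. Let $m\ge1$, and assume that the lists are nonempty, as otherwise there are no colourings.

The colourings $x$ with $x_u=y$ correspond bijectively, by restriction, to the colourings of $G-u$ in which $y$ has been removed from the lists of the neighbours of $u$. Let $w_u(x)$ be the weight of the restriction of $x$, computed in this smaller graph with these smaller lists. Applying the induction hypothesis once for each $y\in\Lambda_u$, we get
\begin{equation}\label{eq:induction}
\sum_x w_u(x)\le|\Lambda_u|\qquad\text{for every }u\in V.
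\end{equation}

Now fix a colouring $x$ and a vertex $v$. For $u\ne v$, let $P_v^{(u)}$ be the polynomial at $v$ of the restriction of $x$ just described. If $u$ is a neighbour of $v$ and $x_u\in\Lambda_v$, then $P_v^{(u)}$ is $P_v$ with the term for the colour $x_u$ omitted; otherwise $P_v^{(u)}=P_v$. The term for a colour $y$ is thus omitted for exactly $b(v,y)$ choices of $u$, and so
\[ \sum_{u\ne v}\left(P_v-P_v^{(u)}\right)=\sum_{y\in\Lambda_v}b(v,y)\,t^{b(v,y)}=tP_v'. \]
Applying $\log z\le z-1$ with $z=P_v^{(u)}/P_v$, we find that for all $t\in[0,1]$,
\[ \sum_{u\ne v}\log P_v^{(u)}\le(m-1)\log P_v-\frac{tP_v'}{P_v}=m\log P_v-(t\log P_v)'. \]
By~\eqref{eq:basic}, the integral of $(t\log P_v)'$ over $[0,1]$ is $\log|\Lambda_v|$. Integrating and summing over $v$ therefore gives
\[ -\sum_{u\in V}\log w_u(x)\le-m\log w(x)-\sum_{v\in V}\log|\Lambda_v|. \]
Rearranging, and using the inequality of arithmetic and geometric means, we obtain
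\begin{equation}\label{eq:step}
w(x)\le\left(\prod_{u\in V}\frac{w_u(x)}{|\Lambda_u|}\right)^{1/m}\le\frac1m\sum_{u\in V}\frac{w_u(x)}{|\Lambda_u|}.
\end{equation}
Summing over all colourings $x$ and applying~\eqref{eq:induction} yields $\sum_x w(x)\le1$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

We have obtained both extension bounds of~\cite{BDS}, exactly and for all values of the parameters, from one inequality for list colourings. We end with three comments.

\paragraph{Greedy colouring} Suppose that we repeatedly pick a uniformly random uncoloured vertex and give it a uniformly random colour from those still permitted, stopping if there are none. The probability of producing $x$ satisfies the recursion given by the two ends of~\eqref{eq:step}, with equality, and so it is at least $w(x)$. This explains the connection with~\cite{FM,PPZ,Scheder}. Working with the explicit weight means that only a single deletion has to be examined.

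\paragraph{Latin hypercubes} The deduction of Theorem~\ref{thm:main} used only that the lines through a cell are otherwise disjoint and that each contains every symbol once. It applies equally to the maps $[n]^d\to[n]$ that are bijections on all axis-parallel lines, and shows that there are at most $\exp\big(n^d\int_0^1\log(1+(n-1)t^d)\dif t\big)$ of them. For fixed $d$, monotone convergence gives
\[ \int_0^1\log\left(1+(n-1)t^d\right)\dif t=\log(n-1)+\int_0^1\log\left(t^d+\frac1{n-1}\right)\dif t=\log n-d+o(1). \]
We thus recover the bound $((1+o(1))n/e^d)^{n^d}$ of Linial and Luria~\cite{LLperm}, which was also first proved by entropy.

\paragraph{Many squares} The authors of~\cite{BDS} ask how close their bounds are to the truth when $k$ grows with $n$. Our weight records only how often each colour appears around each cell. It ignores, for example, the fact that any two lines of different kinds meet, and this may matter when there are many squares.

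\begin{problem}
Fix $0<c<1$ and let $k=\lfloor n^c\rfloor$. Can the exponent in Theorem~\ref{thm:main} be reduced by a factor that tends to infinity with $n$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BDS}
S.~Boyadzhiyska, S.~Das and T.~Szab\'o, \emph{Enumerating extensions of mutually orthogonal Latin squares}, Des. Codes Cryptogr. \textbf{88} (2020), 2187--2206.

\bibitem{Bregman}
L.~M. Br\'egman, \emph{Certain properties of nonnegative matrices and their permanents}, Dokl. Akad. Nauk SSSR \textbf{211} (1973), 27--30.

\bibitem{DDK}
T.~Dai, A.~Divoux and T.~Kelly, \emph{Entropy bounds for perfect matchings in bipartite hypergraphs}, Electron. J. Combin. \textbf{33} (2026), no.~2, Paper P2.20.

\bibitem{DG}
D.~M. Donovan and M.~J. Grannell, \emph{On the number of transversal designs}, J. Combin. Theory Ser. A \textbf{120} (2013), 1562--1574.

\bibitem{FM}
T.~Feder and R.~Motwani, \emph{Worst-case time bounds for coloring and satisfiability problems}, J. Algorithms \textbf{45} (2002), 192--201.

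\bibitem{Keevash}
P.~Keevash, \emph{Coloured and directed designs}, Building Bridges II, Bolyai Soc. Math. Stud., vol.~28, Springer, 2019, 279--315.

\bibitem{LLsts}
N.~Linial and Z.~Luria, \emph{An upper bound on the number of Steiner triple systems}, Random Structures Algorithms \textbf{43} (2013), 399--406.

\bibitem{LLperm}
N.~Linial and Z.~Luria, \emph{An upper bound on the number of high-dimensional permutations}, Combinatorica \textbf{34} (2014), 471--486.

\bibitem{vLW}
J.~H. van Lint and R.~M. Wilson, \emph{A course in combinatorics}, 2nd ed., Cambridge University Press, 2001.

\bibitem{Luria}
Z.~Luria, \emph{New bounds on the number of $n$-queens configurations}, arXiv:1705.05225 (2017).

\bibitem{PPZ}
R.~Paturi, P.~Pudl\'ak and F.~Zane, \emph{Satisfiability coding lemma}, Chicago J. Theoret. Comput. Sci. (1999), Article 11.

\bibitem{Rad}
J.~Radhakrishnan, \emph{An entropy proof of Bregman's theorem}, J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

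\bibitem{Samotij}
W.~Samotij, \emph{Entropy methods in combinatorics}, arXiv:2607.24414 (2026).

\bibitem{Scheder}
D.~Scheder, \emph{PPZ for more than two truth values -- an algorithm for constraint satisfaction problems}, arXiv:1010.5717 (2010).

\bibitem{Schrijver}
A.~Schrijver, \emph{A short proof of Minc's conjecture}, J. Combin. Theory Ser. A \textbf{25} (1978), 80--83.

\bibitem{Shearer}
J.~B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\bibitem{Taranenko}
A.~A. Taranenko, \emph{Multidimensional permanents and an upper bound on the number of transversals in Latin squares}, J. Combin. Des. \textbf{23} (2015), 305--320.

\end{thebibliography}
\end{document}
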